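\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,left=3cm,right=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbf{R}}
\newcommand{\ee}{\mathbf{E}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
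\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spb}{spb}
\DeclareMathOperator{\spec}{sp}

\begin{document}

\title{Entropy production of degenerate diffusions in the vanishing-noise limit:\\ topological pressure and instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fluctuations of entropy production for hypoelliptic diffusions when the time~$t$ is large and the noise intensity~$\epsilon$ is small. They are governed by the \emph{core}, the union of the noiseless orbits along which the dissipative part of the drift vanishes. If the recurrent part of the core is hyperbolic and linearly controllable, then the logarithm of the moment-generating function is
\[
\max_j\big\{t\,e_j(\alpha)-\epsilon^{-1}\cI_j^\alpha\big\}+o(t+\epsilon^{-1}),
\]
where $e_j$ is a topological pressure on the $j$-th basic set of the core and $\cI_j^\alpha$ is the action needed to reach that set. A large deviation principle with a Gallavotti--Cohen symmetry follows. For Axiom~A thermostats with energy-conserving noise, this proves a scenario of J.~Kurchan: the stochastic fluctuation theorem converges to the deterministic one if the flow is transitive, and otherwise there is a crossover at an explicit time of order~$\epsilon^{-1}$. For anharmonic chains between two heat baths, it identifies the low-temperature limit of the fluctuations of the heat flux.
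\end{abstract}

\tableofcontents

\section{Introduction}

The fluctuation theorem is known in two forms. For a reversible, transitive Anosov system, G.~Gallavotti and E.\,G.\,D.~Cohen proved that the rate function of the phase-space contraction satisfies $I(\varsigma)-I(-\varsigma)=-\varsigma$; see~\cite{GC95}, and~\cite{Ge98} for flows. That rate function is the Legendre transform of a topological pressure. For diffusions, J.~Kurchan~\cite{Ku98} and J.~Lebowitz and H.~Spohn~\cite{LS99} found the same symmetry, with the leading eigenvalue of a deformed generator in place of the pressure. A recent account of both forms is~\cite{CJPS}. We ask what becomes of the second form when the noise is removed.

The available small-noise results on entropy production concern nondegenerate noise. Deviations at speed~$t/\epsilon$ were described in~\cite{BD15,BGL}. At speed~$t$, R.~Raqu\'epas~\cite{Ra} took $t\to\infty$ and then $\epsilon\to0$ for a drift $-\nabla V+b$ with $b$ subordinate to~$\nabla V$. The noiseless dynamics is then gradient-like, and the limit is determined by the linearisations at the critical points of~$V$. At fixed~$\epsilon$, a full large deviation principle (\textsc{ldp}) for nondegenerate diffusions has since been proved by H.~Ge~\cite{Ge26}.

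Nondegeneracy is singled out in~\cite{WRXZ} as the main restriction of this theory. It excludes mechanical systems, in which the noise acts only on momenta. Two of them motivate the present work. The first is a chain of anharmonic oscillators between heat baths. A local \textsc{ldp} at fixed temperatures and the low-temperature behaviour of the steady state were obtained for a model of this kind by L.~Rey-Bellet and L.~Thomas~\cite{RT02,RT00}, and the harmonic case is solved in~\cite{KSD11,JPS17}. The second is a deterministic thermostat perturbed by an energy-conserving noise. For such systems, Kurchan~\cite{Ku07} argued heuristically that one of two things happens as the noise vanishes. Either the Gallavotti--Cohen theorem is recovered, or the symmetry appears only after a diverging crossover time, set by the action of ``instantons'' joining attractors to repellers.

We treat all these situations at once. In Section~\ref{sec:setup}, we split the drift into a reversible and a dissipative part and define the \emph{core} as the union of the noiseless orbits along which the dissipative part vanishes. The core consists of equilibria in~\cite{Ra} and for the chain, and it is the whole phase space for a thermostat. We assume that its recurrent part is a finite union of hyperbolic basic sets~$\Omega_j$. No hyperbolicity or gradient structure is required elsewhere. In Sections~\ref{sec:def} and~\ref{sec:large-t}, we represent the moment-generating function (\textsc{mgf}) of the entropy production~$S_t^\epsilon$ by a Feynman--Kac semigroup and take $t\to\infty$ at fixed~$\epsilon$. In Section~\ref{sec:lin}, we solve a Riccati equation along the core.

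Section~\ref{sec:small-e} contains our \emph{main result}, Theorem~\ref{thm:ep}. In short,
\begin{equation}\label{eq:intro}
\log\ee_x\,\e^{-\alpha S_t^\epsilon}=\max_j\big\{t\,e_j(\alpha)-\epsilon^{-1}\cI_j^\alpha(x)\big\}+o(t+\epsilon^{-1})
\end{equation}
as $t\to\infty$ and $\epsilon\to0$ at arbitrary relative speed. Here $e_j(\alpha)$ is a topological pressure on~$\Omega_j$, built from the Lyapunov exponents of an auxiliary Hamiltonian flow, and $\cI_j^\alpha(x)$ is an instanton action. The function $\max_je_j$ has the Gallavotti--Cohen symmetry and governs an \textsc{ldp} in the limit $t\to\infty$, then $\epsilon\to0$. The function found in~\cite{Ra}, that of harmonic chains and that of Gallavotti and Cohen are three instances of the formula for~$e_j$. We give two applications. Theorem~\ref{thm:thermo} establishes Kurchan's scenario for Axiom~A thermostats, including the crossover time. Theorem~\ref{thm:chain} gives the low-temperature limit for anharmonic chains. The proof of~\eqref{eq:intro} occupies Section~\ref{sec:proof}.

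Several earlier results concern the underlying eigenvalue problem. For elliptic noise and a bounded potential, Yu.~Kifer~\cite{Ki90} proved that the leading eigenvalue converges to a topological pressure. N.~Anantharaman~\cite{An04} found a principle of the type ``entropy minus Lyapunov exponents'' for viscous Hamilton--Jacobi equations, also with elliptic noise. Convergence of the spectrum is known for Anosov flows with elliptic noise~\cite{DZ15} and for geodesic flows in negative curvature with noise on the velocity~\cite{Dr17}. For degenerate operators concentrating on finitely many points, see~\cite{HSS05,HPS13}. Our operators combine degenerate noise, a potential of order~$\epsilon^{-1}$ and chaotic recurrence, and~\eqref{eq:intro} contains finite-time information that the spectrum does not give.

Our method is to work on time windows of length between $\log(1/\epsilon)$ and $\log^2(1/\epsilon)$. They are long enough for powers of~$\epsilon$ to be negligible. They are also short enough for every relevant path to stay, most of the time, within~$\epsilon^{2/5}$ of a true orbit, where the problem is Gaussian. We borrow Gaussian trial functions and the scale~$\epsilon^{2/5}$ from semiclassical analysis~\cite{Si83,Ra}, and the decomposition of paths into sojourns and transitions from Freidlin--Wentzell theory~\cite{FW}.

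The results have two limitations. We need uniform hyperbolicity on the recurrent part of the core. Moreover, except for thermostats, the \textsc{ldp} is local, and we do not treat boundary terms involving the stationary density.

\section{Setup, definitions and preliminary results}\label{sec:setup}

Let $M$ be a connected, complete Riemannian manifold of dimension~$N$ without boundary. All data are smooth, and vectors are identified with covectors. Let $c$ be a complete vector field with flow~$\varphi^s$, and let $(\sigma_k)$ be a finite family of vector fields. We write $\sigma u=\sum_ku_k\sigma_k$, $a=\sigma\sigma^\T$ and $\Delta_\sigma f=\dv(a\nabla f)$. For $\epsilon\in(0,1]$, we consider the diffusion with generator $\epsilon\Delta_\sigma+\ip{c,\nabla}$, that is
\begin{equation}\label{eq:sde}
\mathrm dX_s=c\dd s+\epsilon\sum_k(\dv\sigma_k)\sigma_k\dd s+\sqrt{2\epsilon}\,\sigma\circ\mathrm dB_s,\qquad X_0=x .
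\end{equation}

\subsection{Assumptions on the equation}

\begin{description}
\item[Assumption (R).] There are an isometric involution~$\theta$ of~$M$ preserving~$a$ and a decomposition $c=r+a\omega$ with $\theta_*r=-r$ and $\theta_*\omega=\omega$.
\item[Assumption (I).] The diffusion does not explode. At every point, the~$\sigma_k$ and their iterated brackets with~$c$ and with one another span the tangent space. There is $t_0>0$ such that any two points are joined in time~$t_0$ by a solution of $\dot x=c+\sigma u$ with $u$ continuous.
\end{description}
We call $r$ the reversible part of the drift and $a\omega$ the dissipative part, and we set $\beta=\sigma^\T\omega$. The \emph{core} is the closed invariant set
\[
\cK:=\{y\in M:\beta(\varphi^sy)=0\text{ for all }s\in\rr\}.
\]
A \emph{basic set} is a compact invariant set which is topologically transitive, hyperbolic and locally maximal in~$M$. It may be a single hyperbolic equilibrium.
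\begin{description}
\item[Assumption (H).] The core is compact and nonempty. The chain recurrent set~$\Omega$ of the restriction of~$\varphi$ to~$\cK$ is a disjoint union of basic sets $\Omega_1,\dotsc,\Omega_m$.
\item[Assumption (LC).] At every point of~$\Omega$, the tangent space is spanned by~$c$ and the brackets $\operatorname{ad}_c^l\sigma_k$ with $l\geq0$.
\end{description}
Assumption~(LC) is Kalman's condition, up to the direction of the flow.

\begin{example}\label{ex:over}
Let $M=\rr^N$, $\sigma=\one$, $\theta=\operatorname{id}$, $r=0$ and $\omega=c$. This is the overdamped equation of~\cite{Ra}, with an arbitrary drift. The core is the zero set of~$c$, and~(H) asks only that it be finite, nonempty and hyperbolic. Limit cycles and strange attractors are allowed.
\end{example}

\subsection{Time reversal and the entropy production functional}

Following~\cite{LS99,Ku07,CG08}, we define the \emph{entropy production} and its \textsc{mgf} by
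\begin{equation}\label{eq:S}
S_t^\epsilon:=\frac1\epsilon\int_0^t\ip{\omega(X_s),\circ\,\mathrm dX_s-r(X_s)\dd s}-\int_0^t\dv r(X_s)\dd s,
\qquad
\chi_t^\epsilon(\alpha):=\ee_x\,\e^{-\alpha S_t^\epsilon}.
\end{equation}
The first term is the dissipated heat divided by the temperature. The second is the contraction of phase space by the reversible part. It\^o's formula gives
\begin{equation}\label{eq:S-ito}
S_t^\epsilon=\int_0^t\big(\epsilon^{-1}|\beta|^2+\dv(a\omega)-\dv r\big)\dd s+\sqrt{2/\epsilon}\int_0^t\ip{\beta,\mathrm dB_s}.
\end{equation}
The relation to time reversal is recalled at the end of the next section.

\section{A representation for the moment-generating function}\label{sec:def}

\begin{definition}\label{def:adm}
A \emph{deformation} is a triple $(g,W,U)$ of smooth functions on~$M$, with $g=(g_k)$ vector-valued, which has the following properties. Set $b:=c+\sigma g$.
\begin{enumerate}
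\item[i.] $W$ is nonnegative and has the same zeroes as~$\beta$, $|g|^2\leq CW$ for some constant~$C$, and $U$ is bounded.
\item[ii.] The diffusion with generator $\epsilon\Delta_\sigma+\ip{b,\nabla}$ does not explode. Its expectation is denoted~$\ee'_z$.
\item[iii.] For every $L>0$, there is a compact set~$D_L$ such that $\ee'_z\exp(-\epsilon^{-1}\int_0^1W(X_s)\dd s)\leq\e^{-L/\epsilon}$ for all $z\notin D_L$ and $\epsilon\in(0,1]$.
\end{enumerate}
We associate to it the operator $\Lambda^\epsilon:=\epsilon\Delta_\sigma+\ip{b,\nabla}-\epsilon^{-1}W+U$ and the semigroup
\[
(\e^{t\Lambda^\epsilon}f)(z):=\ee'_z[w_tf(X_t)],\qquad w_t:=\exp\int_0^t(U-\epsilon^{-1}W)(X_s)\dd s .
\]
\end{definition}

Let $\cA:=\rr$ if $M$ is compact and $\omega=0$, and let $\cA:=(0,1)$ otherwise.
\begin{description}
\item[Assumption (C).] For every $\alpha\in\cA$, the following triple is a deformation:
\begin{equation}\label{eq:triple}
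g=-2\alpha\beta,\qquad W=\alpha(1-\alpha)|\beta|^2,\qquad U=\alpha\dv(r-a\omega).
\end{equation}
\end{description}
This is automatic if $M$ is compact. It holds in Example~\ref{ex:over} if $c$ is globally Lipschitz and $|c|\to\infty$ at infinity. Indeed, a path with bounded noise and bounded $\int_0^1|c|^2$ moves by a bounded amount, so it cannot start far away.

\begin{proposition}\label{prop:mgf}
Assume \textnormal{(R)}, \textnormal{(I)} and~\textnormal{(C)}, and let $\Lambda^{\epsilon,\alpha}$ be the operator associated to~\eqref{eq:triple}. For $\alpha\in\cA$ and $f$ bounded and measurable,
\[
\ee_x[\e^{-\alpha S_t^\epsilon}f(X_t)]=(\e^{t\Lambda^{\epsilon,\alpha}}f)(x).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:S-ito}, $\e^{-\alpha S_t^\epsilon}$ is the product of~$w_t$ and the stochastic exponential of $-\alpha\sqrt{2/\epsilon}\int\ip{\beta,\mathrm dB}$. Neither diffusion explodes, so Girsanov's theorem applies and turns the drift~$c$ into $c-2\alpha\sigma\beta$.
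\end{proof}

If $M$ is compact, this representation holds for all real~$\alpha$, and integration by parts shows that the adjoint of~$\Lambda^{\epsilon,\alpha}$ is the conjugate of~$\Lambda^{\epsilon,1-\alpha}$ by~$\theta$. Take $\alpha=1$ and compare finite-dimensional distributions. One finds that, if $X_0$ is uniformly distributed, then $S_t^\epsilon$ is the log-likelihood ratio between the laws of $(X_s)_{s\leq t}$ and $(\theta X_{t-s})_{s\leq t}$.

\section{Large deviations in the large-time limit}\label{sec:large-t}

The arguments in this section are standard.

\begin{proposition}\label{prop:spb}
Assume~\textnormal{(I)} and fix a deformation and~$\epsilon$. There is a real number $\spb\Lambda^\epsilon$ whose exponential is a simple, isolated and dominant eigenvalue of $\e^{\Lambda^\epsilon}$ on the bounded Borel functions. For every~$x$ and every bounded continuous $f>0$,
\[
\lim_{t\to\infty}t^{-1}\log(\e^{t\Lambda^\epsilon}f)(x)=\spb\Lambda^\epsilon .
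\]
\end{proposition}

\begin{proof}
Since $b-c$ is a combination of the~$\sigma_k$, Assumption~(I) also holds for~$b$. By H\"ormander's theorem, $\e^{\Lambda^\epsilon}$ maps the unit ball to a locally equicontinuous family. By Definition~\ref{def:adm}.iii, this family vanishes uniformly at infinity. Thus $\e^{\Lambda^\epsilon}$ is compact, with range in~$C_0(M)$. By the support theorem, $\e^{t\Lambda^\epsilon}$ maps nonzero nonnegative continuous functions to strictly positive ones for $t\geq t_0$. The spectral radius of a compact operator on~$C_0(M)$ with this property is a simple dominant eigenvalue, with a strictly positive eigenfunction and a positive eigenmeasure~\cite[Ch.\,V]{Sch}. Both claims follow.
\end{proof}

\begin{proposition}\label{prop:ldp-t}
Assume \textnormal{(R)}, \textnormal{(I)} and~\textnormal{(C)}. The limit $e^\epsilon(\alpha):=\lim_{t\to\infty}t^{-1}\log\chi_t^\epsilon(\alpha)$ exists and is convex and real-analytic on~$\cA$. Set $e_*^\epsilon(\varsigma):=\sup_{\alpha\in\cA}(-\alpha\varsigma-e^\epsilon(\alpha))$. If the Borel set~$E$ is relatively compact in the interior of the range of~$-(e^\epsilon)'$, then
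\[
-\inf_{\operatorname{int}E}e_*^\epsilon\leq\liminf_{t\to\infty}\frac1t\log\pp_x\Big\{\frac{S_t^\epsilon}t\in E\Big\}\leq\limsup_{t\to\infty}\frac1t\log\pp_x\Big\{\frac{S_t^\epsilon}t\in E\Big\}\leq-\inf_{\operatorname{cl}E}e_*^\epsilon .
\]
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:mgf} and~\ref{prop:spb}, $e^\epsilon(\alpha)=\spb\Lambda^{\epsilon,\alpha}$. Convexity follows from H\"older's inequality. For complex~$\alpha$, the operator $f\mapsto\ee_\cdot[\e^{-\alpha S_1^\epsilon}f(X_1)]$ is dominated by its value at~$\Re\alpha$, so it is holomorphic in the strip $\Re\alpha\in\cA$. A simple isolated eigenvalue is then analytic~\cite[Ch.\,VII]{Kat}. The upper bound is Chebyshev's inequality. The lower bound follows from the exponential change of measure in the proof of the G\"artner--Ellis theorem~\cite[\S2.3]{DeZe}.
\end{proof}

\section{The linearised problem along the core}\label{sec:lin}

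Assume (H) and~(LC) and fix a deformation. For $y\in\Omega$, write $y_s=\varphi^sy$ and use a parallel orthonormal frame along this orbit. Set $A:=\nabla b$ and $Q:=\nabla^2W\geq0$, evaluated along the orbit. Since $W$ and~$g$ vanish on~$\Omega$,
\begin{equation}\label{eq:detect}
A=\nabla c+\sigma\nabla g,\qquad|(\nabla g)\xi|^2\leq C\ip{\xi,Q\xi},\qquad Qc=0 .
\end{equation}
In particular, $s\mapsto c(y_s)$ solves $\dot\xi=A\xi$. Hence $Q$ and the control system
\begin{equation}\label{eq:lin}
\dot\xi=A\xi+\sigma u
\end{equation}
descend to the normal spaces $\mathrm N_y:=T_yM/\rr c(y)$. At an equilibrium, $\mathrm N_y=T_yM$.

On~$\mathrm N$, the system~\eqref{eq:lin} is controllable in unit time, uniformly in~$y$. Indeed, by~\eqref{eq:detect} we may replace $A$ by~$\nabla c$. A covector annihilating $c(y)$ and all the vectors $D\varphi^{-s}\sigma_k(y_s)$, $s\in[0,1]$, annihilates all the brackets in~(LC), so it is zero. Uniformity follows from the compactness of~$\Omega$.

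\begin{proposition}\label{prop:ric}
There is a continuous field $\Pi\geq0$ of symmetric matrices on~$\Omega$, with $\Pi c=0$, which solves the Riccati equation
\begin{equation}\label{eq:ric}
\dot\Pi+A^\T\Pi+\Pi A-2\Pi a\Pi+Q=0
\end{equation}
along every orbit, and such that $\dot\xi=(A-2a\Pi)\xi$ is uniformly exponentially stable on~$\mathrm N$.
\end{proposition}

\begin{proof}
Given $\xi_0\in\mathrm N_y$, minimise
\[
J:=\int_0^\infty\big(\tfrac14|u|^2+\tfrac12\ip{\xi,Q\xi}\big)\dd s
\]
over the solutions $(u,\xi)\in\mathrm L^2\times\mathrm L^2$ of~\eqref{eq:lin} on~$\mathrm N$ starting at~$\xi_0$. Steering $\xi$ to~$0$ shows that $\inf J\leq C|\xi_0|^2$. By~\eqref{eq:detect}, every competitor satisfies $\dot\xi=(\nabla c)\xi+f$ with $\|f\|_2^2\leq CJ$. By~(H), the equation $\dot\xi=(\nabla c)\xi$ has an exponential dichotomy on~$\mathrm N$. Therefore
\begin{equation}\label{eq:coer}
\|\xi\|_2^2\leq C(|\xi_0|^2+J).
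\end{equation}
So $J$ is coercive on a closed affine subspace and has a unique minimiser, which is linear in~$\xi_0$. The minimum has the form $\frac12\ip{\xi_0,\Pi_y\xi_0}$ with $0\leq\Pi_y\leq C$.

By dynamic programming, $\Pi_{y_s}$ is the value at time~$s$ of the problem on $[s,t]$ with terminal cost~$\Pi_{y_t}$. Hence it solves~\eqref{eq:ric}, and minimisers obey $\dot\xi=(A-2a\Pi)\xi$. By~\eqref{eq:coer}, the solutions of this equation satisfy $\|\xi\|_2\leq C|\xi_0|$, uniformly in~$y$. For an equation with bounded coefficients, this implies uniform exponential stability~\cite{Da72}.

Finally, let $y^n\to y$ and $\Pi_{y^n}\to\Pi'_0$. The solutions along the orbits of the~$y^n$ converge to a bounded solution~$\Pi'$ along the orbit of~$y$ for which $A-2a\Pi'$ is stable. Let $\xi$ and~$\xi'$ evolve under $A-2a\Pi$ and $A-2a\Pi'$. By~\eqref{eq:ric}, $\ip{\xi,(\Pi-\Pi')\xi'}$ is constant in time. It tends to zero, so $\Pi_0'=\Pi_y$. This proves continuity.
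\end{proof}

\begin{lemma}\label{lem:terminal}
Let $\tilde\Pi$ solve~\eqref{eq:ric} along $(y_s)_{s\leq t}$ with $\tilde\Pi_t=\epsilon\Pi_{y_t}$. Then $0\leq\tilde\Pi_s\leq\Pi_{y_s}$ and
\[
\exp\Big(-\int_0^t\tr(a\tilde\Pi)\dd s\Big)\leq\epsilon^{-N/2}\exp\Big(-\int_0^t\tr(a\Pi)\dd s\Big).
\]
\end{lemma}

\begin{proof}
The first claim is the monotonicity of the value in the terminal cost. Let $\mathrm d\zeta=A\zeta\dd s+\sqrt2\,\sigma\dd B$ with $\zeta_0=0$. By It\^o's formula, the two exponentials are $Z(\epsilon)$ and~$Z(1)$, where
\[
Z(\lambda):=\ee\exp\Big(-\frac12\int_0^t\ip{\zeta,Q\zeta}\dd s-\frac\lambda2\ip{\zeta_t,\Pi_{y_t}\zeta_t}\Big).
\]
Under the measure tilted by the integral term, $\zeta_t$ is a centred Gaussian vector. Hence $Z(\lambda)=Z(0)\prod_{i=1}^N(1+\lambda\nu_i)^{-1/2}$ for some $\nu_i\geq0$, and $Z(\epsilon)\leq\epsilon^{-N/2}Z(1)$.
\end{proof}

Define the continuous function $\psi:=U-\tr(a\Pi)$ on~$\Omega$, and let $\cP_j$ be its topological pressure on~$\Omega_j$:
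\[
\cP_j=\sup_\mu\Big\{h(\mu)+\int\psi\dd\mu\Big\}.
\]
Here and below, $\mu$ ranges over the ergodic measures on~$\Omega_j$, and $h(\mu)$ is the Kolmogorov--Sinai entropy.

The Riccati equation can be eliminated from this formula. The flow of the Hamiltonian $\ip{\zeta,a\zeta}+\ip{\zeta,b}-W$ on~$T^*M$ preserves $\Omega\times\{0\}$, and its linearisation there is generated by
\begin{equation}\label{eq:ham}
\mathsf H:=\begin{bmatrix}A&2a\\Q&-A^\T\end{bmatrix}.
\end{equation}
Let $\lambda_1(\mu),\dotsc,\lambda_{2N}(\mu)$ be its Lyapunov exponents. By~\eqref{eq:ric}, the graph of~$-\Pi$ is invariant. The evolution on this graph is generated by $A-2a\Pi$, whose exponents are nonpositive. The evolution on the quotient is the dual one. Thus $\sum_i|\lambda_i(\mu)|=-2\int\tr(A-2a\Pi)\dd\mu$, and
\begin{equation}\label{eq:pressure}
\cP_j=\sup_\mu\Big\{h(\mu)-\frac14\sum_{i=1}^{2N}|\lambda_i(\mu)|+\int\big(U-\tfrac12\dv b\big)\dd\mu\Big\}.
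\end{equation}

\section{The vanishing-noise limit}\label{sec:small-e}

\subsection{The general case}

The \emph{action} of a solution of $\dot z=b+\sigma u$ on a bounded time interval is $\int(\frac14|u|^2+W(z))\dd s$. Let $\cI_j(x)$ be the infimum of the actions of the solutions going from~$x$ to a point of~$\Omega_j$. It is finite by~(I).

\begin{theorem}\label{thm:fk}
Assume \textnormal{(I)}, \textnormal{(H)} and~\textnormal{(LC)}, and fix a deformation and $x\in M$. Let $f$ be the constant~$1$ or the indicator function of a compact neighbourhood of~$\cK$. As $\epsilon\to0$ and $t\to\infty$ jointly,
\begin{equation}\label{eq:fk}
\log(\e^{t\Lambda^\epsilon}f)(x)=\max_{j=1,\dotsc,m}\big\{t\cP_j-\epsilon^{-1}\cI_j(x)\big\}+o(t+\epsilon^{-1}).
\end{equation}
In particular, $\spb\Lambda^\epsilon\to\max_j\cP_j$. If $x$ lies in one of the~$\Omega_j$ and this set is an attractor of~$\varphi$, then the error is $o(t)$ as soon as $t/\log(1/\epsilon)\to\infty$.
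\end{theorem}

The proof is given in Section~\ref{sec:proof}. To apply the theorem to entropy production, let $\lambda_i^\alpha(\mu)$ be the Lyapunov exponents of the flow of
\[
\mathcal H_\alpha(z,\zeta):=\ip{\zeta,a\zeta}+\ip{\zeta,r+(1-2\alpha)a\omega}-\alpha(1-\alpha)\ip{\omega,a\omega},
\]
with $\mu$ viewed as a measure on the zero section of~$T^*M$. Set
\begin{equation}\label{eq:ej}
e_j(\alpha):=\sup_\mu\Big\{h(\mu)-\frac14\sum_{i=1}^{2N}|\lambda_i^\alpha(\mu)|-\frac12\int\dv(a\omega)\dd\mu+\Big(\alpha-\frac12\Big)\int\dv r\dd\mu\Big\}
\end{equation}
and
\[
\cI_j^\alpha(x):=\inf\int\big(\tfrac14|u|^2+\alpha\ip{\omega,\dot z-r}\big)\dd s,
\]
where the infimum is over the solutions of $\dot z=c+\sigma u$ going from~$x$ to~$\Omega_j$. Finally, let
\[
e:=\max_je_j,\qquad e_*(\varsigma):=\sup_{\alpha\in\cA}\big(-\alpha\varsigma-e(\alpha)\big),
\]
and let $\Sigma$ be the open interval between the infimum and the supremum of~$-e'$ on~$\cA$.

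\begin{theorem}\label{thm:ep}
Assume \textnormal{(R)}, \textnormal{(I)}, \textnormal{(H)}, \textnormal{(LC)} and~\textnormal{(C)}, and fix $x\in M$.
\begin{enumerate}
\item[i.] For every $\alpha\in\cA$, as $\epsilon\to0$ and $t\to\infty$ jointly,
\[
\log\chi_t^\epsilon(\alpha)=\max_j\big\{t\,e_j(\alpha)-\epsilon^{-1}\cI_j^\alpha(x)\big\}+o(t+\epsilon^{-1}).
\]
If $x$ lies in an attractor~$\Omega_j$ and $t/\log(1/\epsilon)\to\infty$, then the error is~$o(t)$.
\item[ii.] The functions~$e^\epsilon$ converge to~$e$ locally uniformly on~$\cA$. We have $e(1-\alpha)=e(\alpha)$ and $e_*(\varsigma)-e_*(-\varsigma)=-\varsigma$ for $\varsigma\in\Sigma$.
\item[iii.] If the Borel set~$E$ is relatively compact in~$\Sigma$, then
\begin{align*}
-\inf_{\operatorname{int}E}e_*&\leq\liminf_{\epsilon\to0}\liminf_{t\to\infty}t^{-1}\log\pp_x\{t^{-1}S_t^\epsilon\in E\}\\
&\leq\limsup_{\epsilon\to0}\limsup_{t\to\infty}t^{-1}\log\pp_x\{t^{-1}S_t^\epsilon\in E\}\leq-\inf_{\operatorname{cl}E}e_* .
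\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
For the deformation~\eqref{eq:triple}, we have $U-\frac12\dv b=(\alpha-\frac12)\dv r-\frac12\dv(a\omega)$. So $\cP_j=e_j(\alpha)$ by~\eqref{eq:pressure}. Replacing the control~$u$ by $u+2\alpha\beta$ shows that $\cI_j=\cI_j^\alpha$. Part~i and the pointwise convergence of~$e^\epsilon$ now follow from Proposition~\ref{prop:mgf} and Theorem~\ref{thm:fk}. The convergence is locally uniform by convexity.

The involution~$\theta$ preserves~$\cK$ and reverses the flow on it, so it permutes the~$\Omega_j$ and preserves entropy. The antisymplectic map $(z,\zeta)\mapsto(\theta z,-\theta_*\zeta)$ exchanges $\mathcal H_\alpha$ and~$\mathcal H_{1-\alpha}$. Under~$\theta$, the function $\dv(a\omega)$ is even and $\dv r$ is odd. Hence
\begin{equation}\label{eq:sym}
e_j(1-\alpha)=e_{j'}(\alpha)\qquad\text{if }\Omega_{j'}=\theta\Omega_j .
\end{equation}
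This gives the symmetry of~$e$, and with it that of~$e_*$.

For part~iii, we argue as in~\cite[\S6]{Ra}. Choose points $\alpha_1<\alpha_2$ of differentiability of~$e$ with $\operatorname{cl}E\subset(-e'(\alpha_2),-e'(\alpha_1))$. By convexity, $(e^\epsilon)'(\alpha_i)\to e'(\alpha_i)$. For small~$\epsilon$, Proposition~\ref{prop:ldp-t} thus applies to~$E$, and the suprema defining $e_*^\epsilon$ and~$e_*$ on $\operatorname{cl}E$ are attained in $[\alpha_1,\alpha_2]$. So $e_*^\epsilon\to e_*$ uniformly on~$\operatorname{cl}E$.
\end{proof}

In Example~\ref{ex:over}, each $\Omega_j$ is a point and~\eqref{eq:ej} reduces to the function found in~\cite{Ra}.

\subsection{Thermostats}

Let $M$ be compact and $\omega=0$. The flow is then reversible, $S_t^\epsilon=-\int_0^t\dv c(X_s)\dd s$ is the phase-space contraction, and $\cK=M$. Assumption~(H) says that the flow satisfies Axiom~A and has no cycles. The action $\cI_j(x)$ does not depend on~$\alpha$: it is the Freidlin--Wentzell quasipotential.

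\begin{example}
Let $M$ be the unit tangent bundle of a closed connected manifold of dimension $n\geq2$, and let $F$ be a force field on that manifold. The Gaussian thermostat is the flow
\[
\dot q=p,\qquad\nabla_{\dot q}p=F-\ip{F,p}p .
\]
Let $\theta(q,p)=(q,-p)$ and let $\Delta_\sigma$ be the Laplacian on the spheres $|p|=1$, so that the noise conserves energy. Then $S_t^\epsilon=(n-1)\int_0^t\ip{F,p}\dd s$.

The~$\sigma_k$ span the vertical directions, and the $[c,\sigma_k]$ project onto~$p^\perp$. This gives~(LC). The brackets $[\sigma_k,[\sigma_k,c]]$ supply the remaining direction. The lift of any smooth unit-speed curve is a controlled path, so~(I) holds. The flow is a transitive Anosov flow if the curvature is negative and $F$ is small. On negatively curved surfaces, this is so for every divergence-free~$F$~\cite{Wo00,Gh84}.
\end{example}

\begin{theorem}\label{thm:thermo}
Let $M$ be compact and $\omega=0$, and assume \textnormal{(R)}, \textnormal{(I)}, \textnormal{(H)} and~\textnormal{(LC)}. Then
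\begin{equation}\label{eq:gc}
e_j(\alpha)=\sup_\mu\Big\{h(\mu)-\lambda^+(\mu)+\alpha\int\dv c\dd\mu\Big\},
\end{equation}
where $\lambda^+(\mu)$ is the sum of the positive Lyapunov exponents of~$\varphi$. Let $\epsilon\to0$ and $t/\log(1/\epsilon)\to\infty$.
\begin{enumerate}
\item[i.] Suppose that the flow is transitive. Then, for arbitrary initial laws, $t^{-1}S_t^\epsilon$ satisfies a full \textsc{ldp} at speed~$t$. Its rate function is~$e_*$, the deterministic rate function of Gallavotti and Cohen.
\item[ii.] Suppose that it is not. Let $\Omega_1$ be an attractor and $x\in\Omega_1$. Then $\cI_j(x)>0$ for $j\neq1$, and, if $\epsilon t\to\tau\in[0,\infty]$,
\[
t^{-1}\log\chi_t^\epsilon(\alpha)\to\max\Big\{e_1(\alpha),\ \max_{j\neq1}\big(e_j(\alpha)-\cI_j(x)/\tau\big)\Big\}
\]
for every $\alpha\in\rr$. For $\tau=0$, a full \textsc{ldp} holds with the deterministic rate function of the attractor, and this function violates the Gallavotti--Cohen symmetry. For $\tau=\infty$, the limit is the symmetric function~$e$.
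\end{enumerate}
\end{theorem}

In the second case, whenever $e_1(\alpha)<e(\alpha)$, the attractor ceases to dominate the \textsc{mgf} at the crossover time
\[
t\sim\frac1\epsilon\,\min_{j:\,e_j(\alpha)>e_1(\alpha)}\frac{\cI_j(x)}{e_j(\alpha)-e_1(\alpha)} .
\]

\begin{proof}
Here $Q=0$, so~\eqref{eq:ham} is block triangular and its exponents are those of~$\varphi$ together with their opposites. The exponents of~$\varphi$ sum to $\int\dv c\dd\mu$, and~\eqref{eq:ej} becomes~\eqref{eq:gc}. This is the pressure of a H\"older potential. By~\cite{BR75}, such a potential has a unique equilibrium state, so $e_j$ is differentiable on~$\rr$. By the same reference, $e_j(0)\leq0$, with equality exactly when $\Omega_j$ is an attractor. For an attractor, $e_j$ is the limiting cumulant-generating function of the deterministic phase-space contraction.

In case~i, $\Omega_1=M$. The bounds~\eqref{eq:lower} and~\eqref{eq:upper} below give $t^{-1}\log\chi_t^\epsilon\to e_1$ uniformly in the initial point, and the G\"artner--Ellis theorem applies.

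In case~ii, positivity of~$\cI_j(x)$ is shown at the end of Section~\ref{sec:proof}. The limit is then Theorem~\ref{thm:ep}.i, and the G\"artner--Ellis theorem applies for $\tau=0$. The repeller $\theta\Omega_1$ is not an attractor, since it would otherwise be open and closed, hence equal to~$M$. By~\eqref{eq:sym}, $e_1(1)<0=e_1(0)$.
\end{proof}

\subsection{Anharmonic chains}

On $M=\rr^{2n}$ with $n\geq2$, consider the energy
\[
H(q,p)=\tfrac12|p|^2+V(q),\qquad V(q)=\sum_{i=1}^nV_1(q_i)+\sum_{i=1}^{n-1}V_2(q_{i+1}-q_i).
\]
We assume that $V_1$ and~$V_2$ are polynomials with positive leading coefficients and even degrees $2\leq\deg V_1\leq\deg V_2$, that $V_2''>0$, and that the critical points $q^1,\dotsc,q^m$ of~$V$ are nondegenerate. The ends of the chain are coupled to baths at temperatures $\epsilon T_1>\epsilon T_n>0$. With $\Gamma=\diag(\gamma_1,0,\dotsc,0,\gamma_n)$ and $\gamma_1,\gamma_n>0$, the equations are
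\[
\mathrm dq=p\dd s,\qquad\mathrm dp_i=-(\partial_iV+\Gamma_{ii}p_i)\dd s+\one_{i\in\{1,n\}}\sqrt{2\epsilon\gamma_iT_i}\dd B_i .
\]
Assumption~(R) holds with $r$ the Hamiltonian vector field, $\sigma_i=\sqrt{\gamma_iT_i}\,\partial_{p_i}$ and $\beta_i=-\sqrt{\gamma_i/T_i}\,p_i$ for $i\in\{1,n\}$. The heat received by bath~$i$ is
\[
J_i=\int_0^t\gamma_i(p_i^2-\epsilon T_i)\dd s-\sqrt{2\epsilon\gamma_iT_i}\int_0^tp_i\dd B_i .
\]
We have $S_t^\epsilon=\sum_iJ_i/(\epsilon T_i)$ and $J_1+J_n=H(X_0)-H(X_t)$. We consider the normalised heat flux $\tilde S_t^\epsilon:=\epsilon^{-1}(T_n^{-1}-T_1^{-1})J_n$, which differs from~$S_t^\epsilon$ by a boundary term. It can be studied on the larger interval found in~\cite{RT02},
\[
\tilde\cA:=\Big(-\frac{T_n}{T_1-T_n},\ \frac{T_1}{T_1-T_n}\Big).
\]
Let $A_j$ be the Jacobian matrix of the drift at $(q^j,0)$, and set
\[
G_j(\nu):=\big(\nabla^2V(q^j)-\nu^2+\mathrm i\nu\Gamma\big)^{-1},\qquad\mathcal T_j(\nu):=4\gamma_1\gamma_n\nu^2|G_j(\nu)_{n1}|^2 .
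\]

\begin{theorem}\label{thm:chain}
For every $x\in M$ and $\alpha\in\tilde\cA$, the quantity $t^{-1}\log\ee_x\e^{-\alpha\tilde S_t^\epsilon}$ converges to $e(\alpha)=\max_je_j(\alpha)$, where
\begin{equation}\label{eq:chain}
e_j(\alpha)=-\sum_{z\in\spec A_j}(\Re z)_+-\frac1{4\pi}\int_\rr\log\Big(1+\alpha(1-\alpha)\frac{(T_1-T_n)^2}{T_1T_n}\,\mathcal T_j(\nu)\Big)\dd\nu .
\end{equation}
This holds as $t\to\infty$ and then $\epsilon\to0$, and also in every joint limit with $\epsilon\to0$ and $\epsilon t\to\infty$. Parts~ii and~iii of Theorem~\ref{thm:ep} hold for~$\tilde S_t^\epsilon$ with $\tilde\cA$ in place of~$\cA$, and $\Sigma$ is nonempty.
\end{theorem}

At a local minimum of~$V$, \eqref{eq:chain} is the known formula for the harmonic chain~\cite{KSD11,JPS17}.

\begin{proof}
\emph{Step 1: The assumptions.} Since $V_2''>0$, the brackets $\operatorname{ad}_c^l\sigma_1$ with $l<2n$ form a triangular basis at every point. Since $V_2'$ is a diffeomorphism of~$\rr$, the equations for $q_n,\dotsc,q_2$ identify the state with the $(2n-1)$-jet of $s\mapsto q_n(s)$. Any smooth choice of this function is realised by a continuous control acting on~$p_1$. The energy is a Lyapunov function excluding explosion, for any value of the friction. This proves (I) and~(LC).

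If $p_1\equiv0$ along an orbit, then $q_1,q_2,\dotsc,q_n$ are constant in turn. So the core consists of the points $(q^j,0)$. An eigenvalue $\mathrm i\nu$ of~$A_j$ would give $v\neq0$ with $(\nabla^2V-\nu^2+\mathrm i\nu\Gamma)v=0$, and $\nu\neq0$ by nondegeneracy. The imaginary part of the product with~$v$ gives $v_1=0$. The tridiagonal structure then gives $v=0$, a contradiction. This proves~(H).

\emph{Step 2: The limit.} For $\alpha\in\tilde\cA$, there is $\vartheta>0$ such that $\sa_1:=\vartheta T_1$ and $\sa_n:=(\vartheta+\alpha(T_n^{-1}-T_1^{-1}))T_n$ both lie in $(0,1)$. By the energy balance,
\[
-\alpha\tilde S_t^\epsilon=-\sum_i\sa_iJ_i/(\epsilon T_i)+\vartheta\big(H(X_0)-H(X_t)\big)/\epsilon .
\]
With $\sa=\diag(\sa_1,\sa_n)$, the triple $g=-2\sa\beta$, $W=\ip{\beta,\sa(1-\sa)\beta}$, $U=\sum_i\gamma_i\sa_i$ is a deformation by Lemma~\ref{lem:chain}. As in Proposition~\ref{prop:mgf},
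\[
\ee_x\e^{-\alpha\tilde S_t^\epsilon}=\e^{\vartheta H(x)/\epsilon}\big(\e^{t\Lambda^\epsilon}\e^{-\vartheta H/\epsilon}\big)(x).
\]
If $D$ is a compact neighbourhood of the core, then $\e^{-C/\epsilon}\one_D\leq\e^{-\vartheta H/\epsilon}\leq\e^{C/\epsilon}$. Proposition~\ref{prop:spb} and Theorem~\ref{thm:fk} thus give convergence to $\max_j\cP_j$ in both regimes. The same~$\vartheta$ works for nearby~$\alpha$, so the proofs of Proposition~\ref{prop:ldp-t} and Theorem~\ref{thm:ep}.iii apply unchanged.

\emph{Step 3: The formula.} By~\eqref{eq:pressure}, $\cP_j=-\frac12\tr A_j-\frac14\sum_{z\in\spec\mathsf H}|\Re z|$. With $\mathsf H_0=\diag(A_j,-A_j^\T)$ in place of~$\mathsf H$, this expression is the first term of~\eqref{eq:chain}. For real monic polynomials $P$ and~$P_0$ of equal degree,
\[
\int_\rr\log|P(\mathrm i\nu)/P_0(\mathrm i\nu)|\dd\nu=\pi\Big(\sum_{P(z)=0}|\Re z|-\sum_{P_0(z)=0}|\Re z|\Big).
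\]
It remains to compute the ratio of the characteristic polynomials. We have
\[
\mathsf H-\mathsf H_0=2\diag(\sigma,\nabla\beta^\T)\begin{bmatrix}-\sa&1\\\sa(1-\sa)&\sa\end{bmatrix}\diag(\nabla\beta,\sigma^\T).
\]
Set $R:=1+2\nabla\beta\,(\mathrm i\nu-A_j)^{-1}\sigma$. Sylvester's determinant identity and row operations give
\[
\frac{\det(\mathrm i\nu-\mathsf H)}{\det(\mathrm i\nu-\mathsf H_0)}=\det\begin{bmatrix}\sa R&-1\\1-\sa&R^*\end{bmatrix}=\det(1-\sa+R^*\sa R).
\]
Now $R=T^{-1/2}\mathsf ST^{1/2}$, where $T=\diag(T_1,T_n)$ and $\mathsf S$ is the restriction of $1-2\mathrm i\nu\Gamma^{1/2}G_j\Gamma^{1/2}$ to the two end sites. The matrix~$\mathsf S$ is unitary, and $|\mathsf S_{n1}|^2=\mathcal T_j$. With $\pi_n=\diag(0,1)$, the determinant is therefore
\[
\det\big(1+\alpha(T_n^{-1}-T_1^{-1})\,T(\mathsf S^*\pi_n\mathsf S-\pi_n)\big).
\]
The matrix $\mathsf S^*\pi_n\mathsf S-\pi_n$ has diagonal $(\mathcal T_j,-\mathcal T_j)$ and determinant~$-\mathcal T_j$. Expanding gives~\eqref{eq:chain}. The symmetry is now explicit. Since $\mathcal T_j(\nu)>0$ for $\nu\neq0$, each $e_j$ is strictly convex, and $\Sigma\neq\emptyset$.
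\end{proof}

\section{Convergence in the proof of Theorem~\ref{thm:fk}}\label{sec:proof}

We fix the deformation and write $\ee_z$ for~$\ee'_z$. Set
\[
\ell:=\log(1/\epsilon),\qquad\rho:=\epsilon^{2/5},\qquad O_j:=\{z:\dist(z,\Omega_j)\leq\sqrt{\epsilon\ell}\}.
\]
Let $\delta>0$ be small, let $\cN_j$ be the closed $\delta$-neighbourhood of~$\Omega_j$, and let $\cN:=\bigcup_j\cN_j$. The positive constants $C$ and~$\kappa$ do not depend on $\epsilon$, $t$ or~$\delta$, while $C_\delta$ and~$\kappa_\delta$ may depend on~$\delta$. All estimates hold for $\epsilon$ below a threshold depending on~$\delta$. We often use that $w_t\leq\e^{Ct}$.

\subsection{The contribution of one orbit}

For $y\in\Omega$, let $\mathcal E(y,t)$ be the event that $\dist(X_s,y_s)<\rho$ for all $s\leq t$. Set $\Psi_t(y):=\exp\int_0^t\psi(y_s)\dd s$.

\begin{lemma}\label{lem:tube}
Let $y\in\Omega_j$ and $t\leq\ell^2$.
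\begin{enumerate}
\item[i.] For every~$z$, we have $\ee_z[w_t;\mathcal E(y,t)]\leq C\epsilon^{-N/2}\Psi_t(y)$.
\item[ii.] If $\dist(z,y)\leq2\sqrt{\epsilon\ell}$, then $\ee_z[w_t;\mathcal E(y,t)]\geq\epsilon^C\Psi_t(y)$. If moreover $t\geq\ell$, the same holds for the event $\mathcal E(y,t)\cap\{X_t\in O_j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the coordinates $\xi=\exp_{y_s}^{-1}(\,\cdot\,)$ in the parallel frame. Let $\tilde\Pi$ solve~\eqref{eq:ric} on $[0,t]$ with $0\leq\tilde\Pi\leq\Pi$, and set $F:=\frac12\ip{\xi,\tilde\Pi_s\xi}$. We have $(\partial_s+\ip{b,\nabla})\xi=A\xi+O(|\xi|^2)$ and $W=\frac12\ip{\xi,Q\xi}+O(|\xi|^3)$. For $|\xi|\leq\rho$,
\begin{align*}
\e^{F/\epsilon}(\partial_s+\Lambda^\epsilon)\e^{-F/\epsilon}
&=U-\Delta_\sigma F+\epsilon^{-1}\big(|\sigma^\T\nabla F|^2-\partial_sF-\ip{b,\nabla F}-W\big)\\
&=U(y_s)-\tr(a\tilde\Pi_s)+O(\epsilon^{1/5}),
\end{align*}
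because the quadratic terms in the parenthesis cancel by~\eqref{eq:ric} and $\rho^3/\epsilon=\epsilon^{1/5}$. Let $\tilde\ee_z$ refer to the Girsanov transform which adds $-2a\nabla F$ to the drift until $|\xi|$ reaches~$\rho$. By It\^o's formula and $t\epsilon^{1/5}\to0$, every event $\mathcal E\subset\mathcal E(y,t)$ observed before time~$t$ satisfies
\begin{equation}\label{eq:doob}
\ee_z[w_t;\mathcal E]=\e^{o(1)}\exp\Big(\int_0^t\big(U(y_s)-\tr(a\tilde\Pi_s)\big)\dd s\Big)\,\tilde\ee_z\big[\e^{(F(t,X_t)-F(0,z))/\epsilon};\mathcal E\big].
\end{equation}

For part~i, take $\tilde\Pi$ from Lemma~\ref{lem:terminal}. Then $F(0,z)\geq0$ and $F(t,X_t)/\epsilon\leq C\rho^2$, and the claim follows from that lemma.

For part~ii, take $\tilde\Pi=\Pi$. Then $F(t,X_t)\geq0$ and $F(0,z)/\epsilon\leq C\ell$. It suffices to show that the events in question have $\tilde\pp_z$-probability tending to~$1$. Until $|\xi|$ reaches~$\rho$,
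\[
\mathrm d\xi=\big((A-2a\Pi)\xi+O(\rho^2)\big)\dd s+O(\sqrt\epsilon)\dd\tilde B .
\]
After that time, continue~$\xi$ with the last two terms set to zero. The propagator of $A-2a\Pi$ decays exponentially on~$\mathrm N$ and transports~$c$ to~$c$, so it is uniformly bounded. Variation of constants gives $\tilde\ee_z|\xi_s|^2\leq C\epsilon\ell^2$ for $s\leq t$. Doob's inequality on each unit interval then gives
\[
\tilde\ee_z\sup_{s\leq t}|\xi_s|^2\leq C\epsilon\ell^4=o(\rho^2).
\]
So $\mathcal E(y,t)$ has probability tending to~$1$. For $t\geq\ell$, the normal component satisfies
\[
\tilde\ee_z|\xi_t^\perp|^2\leq C(\e^{-\kappa t}\epsilon\ell+\rho^4+\epsilon)\leq C\epsilon .
\]
On $\mathcal E(y,t)$, sliding along the orbit gives $\dist(X_t,\Omega_j)\leq C|\xi_t^\perp|+C\rho^2$. Thus $X_t\in O_j$ with probability tending to~$1$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
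Let $D$ be a compact neighbourhood of~$\cK$. For every~$j$ and every $t\geq0$,
\begin{equation}\label{eq:lower}
\inf_{O_j}\e^{t\Lambda^\epsilon}\one_D\geq\epsilon^{C_\delta}\e^{t(\cP_j-2\delta)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $z\in O_j$ and $C_\delta\ell\leq t_*\leq\ell^2$. Apply Lemma~\ref{lem:sep} at a point of~$\Omega_j$ nearest to~$z$. The resulting orbits start within $2\sqrt{\epsilon\ell}$ of~$z$. They are separated at a scale independent of~$\epsilon$, so the events $\mathcal E(y,t_*)$ are disjoint. Summing Lemma~\ref{lem:tube}.ii over them gives
\[
\inf_{O_j}\e^{t_*\Lambda^\epsilon}\one_{O_j}\geq\epsilon^{C_\delta}\e^{t_*(\cP_j-\delta)}.
\]
Take for $t_*$ a multiple of~$\ell$ so large that the right-hand side exceeds $\e^{t_*(\cP_j-2\delta)}$, and iterate. The remaining time is less than~$t_*$. By Lemma~\ref{lem:tube}.ii for a single orbit, it costs a power of~$\epsilon$.
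\end{proof}

Now choose a control~$u$ steering~$x$ to~$\Omega_j$ in some time~$t_1$, with action at most $\cI_j(x)+\delta$. Under the measure for which $\tilde B=B-(2\epsilon)^{-1/2}\int u$ is a Brownian motion, the diffusion stays within $\sqrt{\epsilon\ell}$ of the controlled path with probability tending to~$1$, by Gr\"onwall's lemma. The density of the original measure is
\[
\exp\Big(-\frac1{4\epsilon}\int|u|^2\dd s-\frac1{\sqrt{2\epsilon}}\int\ip{u,\mathrm d\tilde B}\Big).
\]
Hence $(\e^{t_1\Lambda^\epsilon}\one_{O_j})(x)\geq\e^{-(\cI_j(x)+2\delta)/\epsilon}$. Together with~\eqref{eq:lower}, this proves the lower bound in~\eqref{eq:fk}.

\subsection{The upper bound}

Let $D_1$ be the set in Definition~\ref{def:adm}.iii for $L=1$. The step $[k,k+1]$ of a path is called \emph{$\eta$-good} if
\[
X_k\in D_1,\qquad\int_k^{k+1}W(X_s)\dd s\leq\eta^2,\qquad\sup_{s\leq1}\dist(X_{k+s},\varphi^sX_k)\leq C_1\eta,
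\]
where $C_1$ is a large constant.

\begin{lemma}\label{lem:good}
Let $\eta$ be small, with $\eta\geq\sqrt\epsilon$.
\begin{enumerate}
\item[i.] For every~$z$, we have $\ee_z[w_1;[0,1]\text{ is not $\eta$-good}]\leq C\e^{-\kappa\eta^2/\epsilon}$.
\item[ii.] There are $\eta_0>0$ and~$n_0$, depending on~$\delta$, such that a path whose steps are all $\eta_0$-good lies outside~$\cN$ at fewer than~$n_0$ integer times.
\item[iii.] For every~$z$ and~$n$, we have
\[
\ee_z[w_n;X_1,\dotsc,X_{n-1}\notin\cN]\leq\exp\big(Cn-\kappa_\delta\lfloor n/(n_0+1)\rfloor/\epsilon\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If the first or the second condition of goodness fails, the bound in part~i follows from Definition~\ref{def:adm}.iii or from the form of~$w_1$. Suppose that both hold, and work in coordinates along the orbit of~$z$. Until the path leaves a fixed neighbourhood of that orbit, $\int|b-c|\dd s\leq C\eta$, because $|g|^2\leq CW$. The martingale part stays below~$\eta$ except with probability $C\e^{-\kappa\eta^2/\epsilon}$. Gr\"onwall's lemma gives the third condition.

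Suppose that part~ii fails. There are then $\eta$-good paths, with $\eta\to0$, which visit $D_1\setminus\cN$ at a number of integer times tending to infinity. Discard the first and the last third of these times. By compactness, and along a subsequence, two of the remaining times $k<k'$ are such that $X_k$ and~$X_{k'}$ converge to the same point $z\notin\Omega$.

Any limit of points $X_i$ with $k\leq i\leq k'$ has a full orbit which is a locally uniform limit of path segments along which $\int W\to0$. Such a limit lies in~$\cK$. So the distance from these points to~$\cK$ tends to zero uniformly. Replacing them by nearest points of~$\cK$ gives closed pseudo-orbits in~$\cK$ through~$z$, with jumps tending to zero. Hence $z\in\Omega$, a contradiction.

By part~ii, the event in part~iii forces a step that is not $\eta_0$-good in each block of $n_0+1$ steps. Apply part~i and the Markov property.
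\end{proof}

For an index~$j$, let $\mathcal F_j(n)$ be the event that the path avoids every $\cN_i$ with $\cP_i>\cP_j$ at the times $1,\dotsc,n-1$. It is the sure event if $\cP_j$ is maximal.

\begin{proposition}\label{prop:upper}
For every~$j$ and every integer $n\geq0$,
\begin{equation}\label{eq:upper}
\sup_z\ee_z[w_n;\mathcal F_j(n)]\leq\epsilon^{-C_\delta}\e^{n(\cP_j+2\delta)}.
\end{equation}
\end{proposition}

\begin{proof}
First let $n\leq\ell^2$ and $\eta=\epsilon^{9/20}$. By Lemma~\ref{lem:good}.i, the paths with a step that is not $\eta$-good contribute at most $Cn\exp(Cn-\kappa\epsilon^{-1/10})$, which is negligible.

For the other paths, Lemma~\ref{lem:good}.ii shows that, apart from fewer than~$n_0$ exceptions, the times $1,\dotsc,n-1$ form at most $n_0$ runs of consecutive integers spent in~$\cN$. Since $\delta$ and~$\eta$ are small, each run stays in a single~$\cN_i$, and $\cP_i\leq\cP_j$ on~$\mathcal F_j(n)$. The number of choices for the endpoints and indices of the runs is at most a power of~$\ell$.

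Let $t_1=O(\ell)$ be as in Lemma~\ref{lem:cover}. Discard the runs of length at most~$2t_1$, and remove $t_1$ units of time from both ends of the others. The total time removed is at most $C_\delta\ell$, and we bound its weight by $\epsilon^{-C_\delta}$. Consider what is left of a run of length~$t$ in~$\cN_i$. By Lemma~\ref{lem:cover} and the third condition of goodness, the path stays there within $C\ell^2\eta<\rho$ of the orbit of some $y\in Y_{i,t}$. By Lemmas~\ref{lem:tube}.i and~\ref{lem:cover}, the weight of this piece is at most
\[
C\epsilon^{-N/2}\sum_{y\in Y_{i,t}}\Psi_{t-2t_1}(y)\leq\epsilon^{-C_\delta}\e^{t(\cP_j+\delta)},
\]
whatever its initial point. The Markov property gives
\[
\sup_z\ee_z[w_n;\mathcal F_j(n)]\leq\epsilon^{-C_\delta}\e^{n(\cP_j+\delta)}\qquad\text{for }n\leq\ell^2 .
\]
The left-hand side is submultiplicative in~$n$. Iterating over windows of length $\lceil C_\delta\ell/\delta\rceil$ proves~\eqref{eq:upper}.
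\end{proof}

It remains to account for the cost of reaching~$\Omega_j$. Fix~$j$, and set $\cN_0:=\{x\}$ and $v_i:=\inf_{\cN_i}\cI_j$ for $i=0,\dotsc,m$. Thus $v_0=\cI_j(x)$ and $v_j=0$.

\begin{lemma}\label{lem:transit}
For $0\leq i\leq m$, $1\leq i'\leq m$, $z\in\cN_i$ and $n\geq1$,
\[
\ee_z[w_n;X_1,\dotsc,X_{n-1}\notin\cN,\ X_n\in\cN_{i'}]\leq\exp\big(n\cP_j-(v_i-v_{i'}-C\delta^2)/\epsilon\big).
\]
\end{lemma}

\begin{proof}
We first show that any two points of~$\cN_{i'}$ can be joined with action $O(\delta^2)$. For $y\in\Omega$, consider the position at time~$s$ of the solution of $\dot z=b+\sigma u$ started at~$y$, as a function of $(u,s)$. By the controllability of~\eqref{eq:lin}, its differential at $(0,1)$ is onto, uniformly in~$y$; the variable~$s$ supplies the direction of the flow. By the inverse function theorem, any point within~$\delta$ of~$y$ can be steered to any point within~$\delta$ of~$\varphi^1y$ with a control of size~$O(\delta)$. As $W\leq C\dist(\cdot,\Omega)^2$ near~$\Omega$, the action is $O(\delta^2)$. By transitivity, two such moves can be connected by an orbit segment in~$\Omega_{i'}$, which has zero action. This proves the claim. Consequently, every controlled path from~$\cN_i$ to~$\cN_{i'}$ has action at least $v_i-v_{i'}-C\delta^2$.

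For $n$ larger than some~$C_\delta$, the lemma follows from Lemma~\ref{lem:good}.iii. So we may fix~$n$. Consider the paths confined to a given compact set. The Freidlin--Wentzell upper bound and Varadhan's lemma, uniformly over compact sets of initial points~\cite[\S4.3, \S5.6]{DeZe}, bound their contribution by $\exp(-(I-o(1))/\epsilon)$, where $I$ is the least action from~$\cN_i$ to~$\cN_{i'}$.

Finally, let $\mathcal E$ be the event that the path leaves a compact neighbourhood of~$D_L$ before time~$n$ and that $X_n\in\cN$. By the strong Markov property, $\ee_z[w_{n+1};\mathcal E]\leq\e^{C(n+1)-L/\epsilon}$. Since $\inf_{z'\in\cN}\ee_{z'}w_1\geq\e^{-C/\epsilon}$, we get $\ee_z[w_n;\mathcal E]\leq\e^{C(n+1)-(L-C)/\epsilon}$. This is negligible for large~$L$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:fk}]
For the upper bound, we may take $f=1$ and $t$ an integer. By Lemma~\ref{lem:good}.iii, the paths that avoid~$\cN$ at all times $1,\dotsc,t$ are negligible for large~$t$. Classify the other paths by an index~$j$ for which $\cP_j$ is largest among the~$\cN_i$ visited at these times. Let $Z_j$ be the contribution of class~$j$ to $\ee_xw_t$.

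For a path of class~$j$, let $k_*$ be the first time in $1,\dotsc,t$ at which it is in~$\cN_j$. Set $k_0=0$ and $i_0=0$. Given~$k_l$, let $k_l'$ be the first later integer time at which the path is in~$\cN$, say in~$\cN_{i_{l+1}}$. If $i_{l+1}=j$, stop. Otherwise, let $k_{l+1}$ be the last integer time before~$k_*$ at which the path is in~$\cN_{i_{l+1}}$. The indices $i_1,i_2,\dotsc$ are distinct, so there are at most~$m$ intervals $[k_l,k_l']$. There are at most $Ct^{2m}$ choices for the times and the indices.

Fix such a choice. Apply Lemma~\ref{lem:transit} on the intervals $[k_l,k_l']$ and Proposition~\ref{prop:upper} on the at most~$m$ complementary intervals. The terms $v_{i_l}-v_{i_{l+1}}$ telescope, and the Markov property gives
\begin{equation}\label{eq:Zj}
Z_j\leq Ct^{2m}\epsilon^{-C_\delta}\exp\big(t(\cP_j+2\delta)-(\cI_j(x)-C\delta^2)/\epsilon\big).
\end{equation}
Since $\delta$ is arbitrary, this completes the proof of~\eqref{eq:fk}. Letting $t\to\infty$ first gives the limit of $\spb\Lambda^\epsilon$.

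Now let $x$ lie in an attractor, say~$\Omega_1$. A controlled path with small action is a pseudo-orbit of~$\varphi$ with small jumps, because $|g|^2\leq CW$. It therefore cannot leave a trapping neighbourhood of~$\Omega_1$. So $\cI_j(x)>0$ for $j\neq1$, while $\cI_1(x)=0$. If $\epsilon t$ is bounded away from zero, the error in~\eqref{eq:fk} is already~$o(t)$. If $\epsilon t\to0$, the maximum in~\eqref{eq:fk} is eventually~$t\cP_1$, and the terms $Z_j$ with $j\neq1$ are negligible by~\eqref{eq:Zj}. Then \eqref{eq:lower} and~\eqref{eq:upper} bound the error by $2\delta t+C_\delta\ell$, which gives the last claim.
\end{proof}

\appendix

\section{Properties of hyperbolic basic sets}

We use three classical facts about a basic set~$\Omega_j$; see~\cite{Bo72,FH,Wal}. A set is \emph{$(t,\rho_0)$-separated} if the orbits of any two of its points are more than~$\rho_0$ apart at some time in~$[0,t]$.
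\begin{description}
\item[Shadowing.] For every $\rho_0>0$, there is $\delta_0>0$ with the following property. Let $x_0,\dotsc,x_t$ lie within~$\delta_0$ of~$\Omega_j$, with jumps $\dist(\varphi^1x_k,x_{k+1})\leq\delta_0$. Then there are $y\in\Omega_j$ and times~$s_k$ with $s_0=0$ such that
\begin{equation}\label{eq:shadow}
|s_{k+1}-s_k-1|\leq\rho_0,\qquad\dist(x_k,\varphi^{s_k}y)\leq\rho_0 .
\end{equation}
\item[Connection.] For every small $\rho_0>0$, there is $\tau_0$ such that, for all $x,y\in\Omega_j$, there are $z\in\Omega_j$ and $\tau\in[0,\tau_0]$ with
\[
\dist(\varphi^{-s}z,\varphi^{-s}x)\leq C\e^{-\kappa s},\qquad\dist(\varphi^{\tau+s}z,\varphi^sy)\leq\rho_0
\]
for all $s\geq0$. This follows from transitivity and the local product structure.
\item[Pressure.] Let $Z(t,\rho_0)$ be the supremum of $\sum_{y\in Y}\Psi_t(y)$ over the $(t,\rho_0)$-separated sets $Y\subset\Omega_j$. As $\rho_0\downarrow0$, the upper and the lower exponential growth rates of $Z(t,\rho_0)$ in~$t$ both increase to~$\cP_j$.
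\end{description}

The next lemma is the usual exponential closeness of shadowing orbits, with an error term.

\begin{lemma}\label{lem:close}
There is $\rho_1>0$ with the following property. Suppose that $x_0,\dotsc,x_t$ has jumps at most~$\eta$ and satisfies~\eqref{eq:shadow}, with $t\eta\leq\rho_0\leq\rho_1$. Then there is $\tau$ with $|\tau|\leq C\rho_0$ such that, for all~$k$,
\[
\dist(x_k,\varphi^{k+\tau}y)\leq C\big(\rho_0\e^{-\kappa\min\{k,t-k\}}+t\eta\big).
\]
\end{lemma}

\begin{proof}
Change each~$s_k$ by $O(\rho_0)$ so that $x_k=\exp_{\varphi^{s_k}y}(\xi_k)$ with $\xi_k\perp c$. At an equilibrium, take $s_k=k$. Taylor expansion in a flow box gives
\[
s_{k+1}-s_k-1=O(|\xi_k|+\eta),\qquad\xi_{k+1}=\Phi_k\xi_k+O(|\xi_k|^2+\eta),
\]
where $\Phi_k$ is the linearised flow on~$\mathrm N$ from time~$s_k$ to time~$s_{k+1}$. Solve forward for the stable component and backward for the unstable one. With $k^\wedge:=\min\{k,t-k\}$, this gives
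\[
|\xi_k|\leq C\rho_0\e^{-2\kappa k^\wedge}+C\eta+C\rho_0\sum_i\e^{-2\kappa|k-i|}|\xi_i| .
\]
So the maximum~$\mathsf m$ of $|\xi_k|/(\rho_0\e^{-\kappa k^\wedge}+\eta)$ satisfies $\mathsf m\leq C+C\rho_0\mathsf m$, and $\mathsf m\leq2C$ if $\rho_1$ is small. Take $\tau:=s_{\lfloor t/2\rfloor}-\lfloor t/2\rfloor$ and sum the increments of $s_k-k$ outward from the middle.
\end{proof}

\begin{lemma}\label{lem:cover}
Use the notation of Section~\ref{sec:proof}, with $\eta=\epsilon^{9/20}$ and $t_1=\lceil\ell/\kappa\rceil$. For every integer~$t$ with $2t_1<t\leq\ell^2$, there is a finite set $Y_{j,t}\subset\Omega_j$ such that
\[
\sum_{y\in Y_{j,t}}\Psi_{t-2t_1}(y)\leq\epsilon^{-C_\delta}\e^{t(\cP_j+\delta)}
\]
and such that the following holds. For every sequence $x_0,\dotsc,x_t$ in~$\cN_j$ with jumps at most~$C_1\eta$, some $y\in Y_{j,t}$ satisfies $\dist(x_{t_1+k},\varphi^ky)\leq C\ell^2\eta$ for $0\leq k\leq t-2t_1$.
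\end{lemma}

\begin{proof}
Fix $\rho_0$ much smaller than~$\rho_1$, and let $Y$ be a maximal $(t,\rho_0)$-separated subset of~$\Omega_j$. Then $\sum_Y\Psi_t\leq C_\delta\e^{t(\cP_j+\delta)}$. Define
\[
Y_{j,t}:=\{\varphi^{t_1+\tau}y:y\in Y,\ \tau\in\epsilon\mathbf Z,\ |\tau|\leq1\}.
\]
The bound on the sum follows because $\psi$ is bounded and $t_1=O(\ell)$.

Consider a sequence as in the statement. By shadowing and Lemma~\ref{lem:close}, it stays within $C\rho_0$ of an orbit in~$\Omega_j$, without reparametrisation. By maximality of~$Y$, it stays within $(C+1)\rho_0\leq\rho_1$ of the orbit of a point of~$Y$. Apply Lemma~\ref{lem:close} again to this orbit, use $\e^{-\kappa t_1}\leq\epsilon$, and round~$\tau$ to a multiple of~$\epsilon$.
\end{proof}

\begin{lemma}\label{lem:sep}
For every $\delta>0$, there is $\rho_0>0$ such that the following holds for small~$\epsilon$. For all $x\in\Omega_j$ and $t\geq C_\delta\ell$, there is a $(t,\rho_0)$-separated set $Y\subset\Omega_j$, contained in the ball of radius~$\sqrt\epsilon$ about~$x$, with
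\[
\sum_{y\in Y}\Psi_t(y)\geq\epsilon^{C_\delta}\e^{t(\cP_j-\delta)}.
\]
\end{lemma}

\begin{proof}
At an equilibrium, take $Y=\{x\}$. Otherwise, choose $\rho_0$ so small that $\psi$ varies by at most~$\delta/2$ over distances~$\rho_0$, and that $Z(t',4\rho_0)>\e^{t'(\cP_j-\delta/2)}$ for large~$t'$. Let $t_1=\ell/\kappa$ and $t'=t-t_1-\tau_0$. Let $Y'$ be a $(t',4\rho_0)$-separated set realising this inequality.

For $y\in Y'$, connect $\varphi^{t_1}x$ to~$y$ by a point~$z(y)$ and a time~$\tau(y)$, and set $\hat y:=\varphi^{-t_1}z(y)$. Then $\dist(\hat y,x)\leq C\epsilon$ and $\Psi_t(\hat y)\geq\epsilon^{C_\delta}\e^{-t\delta/2}\Psi_{t'}(y)$. Divide $[0,\tau_0]$ into intervals of length $\rho_0/\max_{\Omega_j}|c|$. For one of them, the points~$y$ with $\tau(y)$ in that interval carry a fraction at least~$1/C_\delta$ of $\sum_{Y'}\Psi_{t'}$. The corresponding points~$\hat y$ are $(t,\rho_0)$-separated by the triangle inequality.
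\end{proof}

\section{A high-energy estimate for the chain}

The scaling argument below goes back to~\cite{RT02}; see also~\cite{CEHR18}. We need it in a pathwise form, which is uniform in the temperature.

\begin{lemma}\label{lem:chain}
Let $\Gamma'$ be a diagonal matrix supported on the two end sites, and let $L>0$. The energy is uniformly bounded along all solutions on $[0,1]$ of
\[
\dot q=p,\qquad p(s)=p(0)-\int_0^s(\nabla V(q)+\Gamma'p)\dd s'+z(s)
\]
for which $\sup|z|\leq L$ and $\int_0^1(p_1^2+p_n^2)\dd s\leq L$. Consequently, the triple in the proof of Theorem~\ref{thm:chain} is a deformation.
\end{lemma}

\begin{proof}
Write $l=\deg V_1$ and $k=\deg V_2$, and let $u_1,u_2>0$ be the leading coefficients of $V_1'$ and~$V_2'$. Suppose that $E:=\max_{[0,1]}H\to\infty$ along a sequence of such solutions. Take any subintervals of $[0,1]$ of length $\tau=E^{1/k-1/2}$, rescale them to unit length, and set
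\[
\hat p_i=E^{-1/2}p_i,\qquad\hat q_i=E^{-1/l}q_i,\qquad\hat r_i=E^{-1/k}(q_{i+1}-q_i).
\]
These functions are bounded and asymptotically equicontinuous. Every limit satisfies $\hat p_1=\hat p_n=0$, because $E\tau\to\infty$. With $\hat r_0=\hat r_n=0$ and $\delta_{kl}$ the Kronecker symbol, it also satisfies
\[
\hat q_i'=\delta_{kl}\hat p_i,\qquad\hat r_i'=\hat p_{i+1}-\hat p_i\quad(i<n),\qquad\hat p_i'=-\delta_{kl}u_1\hat q_i^{\,l-1}+u_2(\hat r_i^{\,k-1}-\hat r_{i-1}^{\,k-1}).
\]
If $\hat p_1=\dotsb=\hat p_i=0$, then $\hat q_i$ and~$\hat r_{i-1}$ are constant. So $\hat r_i$ is constant and $\hat p_{i+1}=0$. Hence $\hat p=0$, and all the forces vanish in the limit.

If $l=k$, multiply the last equation by~$\hat q_i$ and sum over~$i$. This gives $\hat q=0$ and $\hat r=0$, which is impossible on an interval where $H$ takes the value~$E$.

If $l<k$, then $\hat r=0$. Since the subintervals were arbitrary, $p=o(E^{1/2})$ and $q_{i+1}-q_i=o(E^{1/k})$ uniformly on $[0,1]$. At a time when $H=E$, it follows that $|q_1|$ is of order~$E^{1/l}$. But $q_1$ varies by at most~$\sqrt L$ on $[0,1]$. So $|\int_0^1\sum_iV_1'(q_i)\dd s|$ is of order $E^{1-1/l}\geq E^{1/2}$. Up to a bounded term, this integral is the change in total momentum, which is $o(E^{1/2})$. This is again a contradiction.

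For the last claim, only Definition~\ref{def:adm}.iii needs proof. The deformed diffusion solves the equation above with $\Gamma'_{ii}=\gamma_i(1-2\sa_i)$ and $z_i=\sqrt{2\epsilon\gamma_iT_i}\,B_i$. The condition $\sup|z|\leq L$ fails with probability at most $C\e^{-\kappa L^2/\epsilon}$. When it holds and the initial energy is large, $\int_0^1W\dd s\geq\kappa L$. Since $L$ is arbitrary, the claim follows.
\end{proof}

\end{document}
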